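\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\numberwithin{equation}{section}

\title{Hilbert transform along measurable vector fields constant on Lipschitz curves: a short proof of $L^2$ boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cJ{\mathcal{J}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Guo's $L^2$ estimate for the Hilbert transform along measurable planar vector fields that are constant on a transversal family of Lipschitz curves. Only classical one-dimensional Calder\'on--Zygmund theory is quoted. In particular, we assume neither Carleson's theorem nor the single annulus estimates of Lacey--Li and Bateman.
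\end{abstract}

\section{Introduction and statement of the main result}

For a slope $u\in\R$ and a Schwartz function $f$ on the plane, the Hilbert transform in the direction $(1,u)$ is
\begin{equation}
H_uf(x,y):=p.v.\int_{\R}f(x-t,y-ut)\frac{dt}{t}.
\end{equation}
The pointwise supremum of $|H_uf|$ over $u$ obeys no $L^p$ estimate. Bateman and Thiele \cite{BT} showed that the supremum can be controlled if the norm in $y$ is taken first:
\begin{equation}\label{bt}
\big\|\sup_{u\in\R}\|H_uf(x,y)\|_{L^p(y)}\big\|_{L^p(x)}\le C_p\|f\|_p,\qquad 3/2<p<\infty.
\end{equation}
By an observation of Coifman and El Kohen, recorded in \cite{BT}, the case $p=2$ is equivalent to the $L^2$ bound for Carleson's operator.

Guo \cite{G1} replaced the vertical lines in \eqref{bt} by the curves
\[
\Gamma_x:=\{(g(x,y),y):y\in\R\},\qquad x\in\R,
\]
where $g:\R^2\to\R$ satisfies, with positive constants $a_0,b_0$,
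\begin{align}
(x'-x)/a_0\le g(x',y)-g(x,y)&\le a_0(x'-x)&&\text{for all }x<x'\text{ and all }y,\label{hor}\\
|g(x,y)-g(x,y')|&\le b_0|y-y'|&&\text{for all }x,y,y'.\label{ver}
\end{align}
This paper gives a simpler proof of his theorem.

\begin{thm}[Main Theorem, Guo \cite{G1}]\label{main}
Assume \eqref{hor} and \eqref{ver}, and let $0<c_0<1$. There is a constant $C=C(a_0,c_0)$ such that every Schwartz function $f$ satisfies
\begin{equation}\label{goal}
\big\|\sup_{|u|\le c_0/b_0}\|H_uf(g(x,y),y)\|_{L^2(y)}\big\|_{L^2(x)}\le C\|f\|_2.
\end{equation}
\end{thm}

\begin{rem}
The estimate bounds the Hilbert transform along any field that equals $(1,u(x))$ on $\Gamma_x$, with $u$ measurable and $|u|\le c_0/b_0$. It extends to $f\in L^2$ by density: if Schwartz functions $f_n$ converge to $f$ fast enough, then for almost every $x$ the restrictions of $H_uf_n$ to $\Gamma_x$ converge in $L^2$, uniformly in $u$.
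\end{rem}

The proof in \cite{G1} has two parts. For a single frequency annulus it refers to Bateman's time-frequency analysis \cite{Ba}, which builds on Lacey and Li \cite{LL,LL1}, and indicates how to adapt a covering lemma of Kakeya type to the curves. The annuli are then summed by means of a Littlewood--Paley theory adapted to the field. This produces a commutator, which is estimated with a wave packet expansion and Jones' beta numbers. The sequel \cite{G2} on $L^p$ bounds follows the same plan.

Later work has concentrated on fields with some regularity; see \cite{DPP} for a survey. For slopes that are Lipschitz in $y$, Di Plinio, Guo, Thiele and Zorin-Kranich \cite{DGTZ} reduce the truncated operator to a single annulus. The recent preprints \cite{OA,Lo} bound the truncated operator along Lipschitz fields, and \cite{Lo} also allows slopes that are Lipschitz in $y$ only. The fields in the Main Theorem need not be continuous along any line, so they do not meet these hypotheses.

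Our proof never localizes along the curves. We measure every function by its $L^2$ norms on whole curves $\Gamma_x$, so that all stopping times and exceptional sets live on the real line of the parameter $x$. The only maximal functions needed are therefore one-dimensional, and no covering lemma for rectangles, model sum or commutator appears. The geometry is used mainly in two short arguments. First, plane waves with different slopes, cut off between two of the curves, are almost orthogonal by an integration by parts (Lemma \ref{test}). Second, different annuli are almost orthogonal on each single curve, for a reason that involves neither the Hilbert transform nor the vector field (Proposition \ref{glue}).

Since the Main Theorem contains Carleson's theorem, any proof has to quote or reprove the latter. We reprove it along the way. The scheme of Section \ref{secannulus} is to select the slopes with large coefficients, to discard the sets where one of the corresponding truncated Hilbert transforms is large, and to split the scales at each remaining point into blocks. This goes back to Carleson \cite{Ca}, and the use of wide separation together with a bounded counting function goes back to Fefferman \cite{Fe}. The closest earlier work is the short proof of the scalar Carleson theorem by Fragkos and Krause \cite{FK}. Scalar versions of our coefficients, of the greedy selection, and of the change of slope within a block all appear there. Di Plinio \cite{DP} uses a related scheme for UMD spaces. Apart from the passage to curves, we depart from \cite{FK} in defining the blocks by the distance to the selected slopes instead of by the size of the coefficients. As a result, one Calder\'on--Zygmund decomposition replaces the iterated stopping time in \cite[Proposition 1]{FK}. The comparison of a curve with a straight line in Section \ref{secglue} is the idea of Jones \cite{Jo} that was brought to this problem in \cite{G1}. We need it only in a form that follows from Plancherel's theorem.

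Besides the Hardy--Littlewood maximal theorem, we quote two classical results: a weighted bound for the maximal Hilbert transform (Theorem \ref{weighted}) and the $T(1)$ theorem for square functions (Theorem \ref{T1}).

\medskip
{\bf Outline of paper:} Section \ref{secstrategy} reduces the Main Theorem to two independent propositions. Section \ref{secannulus} treats a single annulus, and Section \ref{secglue} proves the almost orthogonality of different annuli.

\medskip
{\bf Notations:} constants denoted by $C$, and those implicit in $\lesssim$ and $\sim$, depend only on $a_0$ and $c_0$. From now on $x$ labels the curves, points of the plane are written $(t,y)$, and the Fourier transform has kernel $e^{-i(t\xi+y\eta)}$. Dyadic intervals are half-open, and $I_j(x)$ is the one of length $2^j$ containing $x$. The interval $mI$ has the same centre as $I$ and length $m|I|$. We write $M$ for the uncentred Hardy--Littlewood maximal operator on $\R$.

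\section{Strategy of the proof of the Main Theorem}\label{secstrategy}

Replacing $f(t,y)$ and $g(x,y)$ by $f(t,y/b_0)$ and $g(x,y/b_0)$, we may assume that $b_0=1$. Put $U:=[-c_0,c_0]$ and
\[
\|f\|_{\Gamma_x}:=\|f(g(x,y),y)\|_{L^2(y)},\qquad
\cC f(x):=\sup_{u\in U}\|H_uf\|_{\Gamma_x}.
\]
We have to show that $\|\cC f\|_2\lesssim\|f\|_2$. The curves $\Gamma_x$ partition the plane, and by \eqref{hor} the substitution $t=g(x,y)$ gives
\begin{equation}\label{coarea}
\int_\R\|f\|_{\Gamma_x}^2dx\sim\|f\|_2^2,\qquad
|\langle f_1,f_2\rangle|\lesssim\int_\R\|f_1\|_{\Gamma_x}\|f_2\|_{\Gamma_x}dx.
\end{equation}
For $k\in\Z$, let
\[
\Omega_k:=\Big\{(\xi,\eta):2^{k-1}\le|\eta|\le2^{k+1},\ |\xi|\le\frac{1+c_0}{2}|\eta|\Big\}.
\]
The first step is the estimate for one of these frequency regions.

\begin{prop}\label{annulus}
If $f$ is a Schwartz function and $\hat f$ is supported in $\Omega_k$ for some $k\in\Z$, then $\|\cC f\|_2\lesssim\|f\|_2$.
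\end{prop}

The second step concerns one curve at a time. Write $\tau_sf(t,y):=f(t+s,y)$.

\begin{prop}\label{glue}
Let $f_k$ be finitely many continuous functions in $L^2(\R^2)$, with $\hat f_k$ supported in $\Omega_k$. Then for every $x\in\R$,
\begin{equation}
\Big\|\sum_kf_k\Big\|_{\Gamma_x}^2\lesssim\sum_k\int_\R\|\tau_{2^{-k}s}f_k\|_{\Gamma_x}^2\frac{ds}{1+s^2}.
\end{equation}
\end{prop}

\noindent{\bf Proof of the Main Theorem:} the operator $H_u$ has the multiplier $-i\pi\sgn(\xi+u\eta)$. Hence $H_uf(t,y)$ is continuous in $(u,t,y)$, and by Fatou's lemma $\cC(\tau_sf)(x)$ is lower semicontinuous, hence measurable, in $(s,x)$. Moreover $\|H_uf\|_\infty\lesssim\|\hat f\|_1$. Approximating $\hat f$ in $L^1\cap L^2$ and applying Fatou's lemma in $y$ and in $x$, we may therefore assume that $\hat f\in C_c^\infty(\{\eta\ne0\})$.

A smooth partition of unity gives a finite decomposition $f=f_\flat+\sum_kf_k$ into Schwartz functions, where $\hat f_k$ is supported in $\Omega_k$, $\hat f_\flat$ vanishes for $|\xi|\le c_0|\eta|$, and
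\[
\|f_\flat\|_2^2+\sum_k\|f_k\|_2^2\le\|f\|_2^2.
\]
For $u\in U$ we have $H_uf_\flat=H_0f_\flat$, so $\|\cC f_\flat\|_2\lesssim\|f\|_2$ by \eqref{coarea}. Now apply Proposition \ref{glue} to the functions $H_uf_k$. Since $H_u$ commutes with translations, taking the supremum over $u$ gives
\[
\cC\Big(\sum_kf_k\Big)(x)^2\lesssim\sum_k\int_\R\cC(\tau_{2^{-k}s}f_k)(x)^2\frac{ds}{1+s^2}.
\]
By Proposition \ref{annulus}, the integral in $x$ of the right hand side is at most $C\sum_k\|f_k\|_2^2\le C\|f\|_2^2$. $\Box$

\section{A single annulus: proof of Proposition \ref{annulus}}\label{secannulus}

The first subsection splits the operator into scales. The second proves the proposition assuming two lemmas, which are proved in the last two subsections.

\subsection{Discretization}

The function $2^kg(2^{-k}x,2^{-k}y)$ satisfies the same hypotheses as $g$, so by dilation we may take $k=0$. Fix an even smooth function $\rho\ge0$ on $\R^2$ with integral $1$, supported in the disc of radius $1/(4a_0)$ about the origin. As $a_0\ge1$, we have $\hat\rho\ge1/2$ on $\Omega_0$. Hence there is a Schwartz function $G$ with
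\begin{equation}\label{defG}
f=-\partial_2\rho*G,\qquad\|G\|_2\lesssim\|f\|_2.
\end{equation}
All our estimates will be in terms of the function of one variable
\[
F(x):=\|f\|_{\Gamma_x}+\|\nabla f\|_{\Gamma_x}+\|G\|_{\Gamma_x},
\]
which satisfies $\|F\|_2\lesssim\|f\|_2$ by \eqref{coarea}.

\medskip
{\bf Coordinates along lines:} let $u\in U$ and $z\in\R$. For a function $\phi$ on the plane, write $\phi_{u,z}(t):=\phi(t,z+ut)$. The quantity $t-g(x,z+ut)$ increases in $t$ at a rate between $1-c_0$ and $2$, and decreases in $x$ at a rate between $1/a_0$ and $a_0$. So the line $y=z+ut$ meets $\Gamma_x$ at exactly one value $t=X_{u,z}(x)$, and $X_{u,z}$ is an increasing bi-Lipschitz map of $\R$ onto itself with constant $L:=2a_0/(1-c_0)$.

For fixed $x$, the substitution $z=y-ug(x,y)$ is also bi-Lipschitz, and it gives
\begin{equation}\label{lines}
\|\phi\|_{\Gamma_x}\sim\|\phi_{u,z}(X_{u,z}(x))\|_{L^2(z)}.
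\end{equation}
Substituting $t=X_{u,z}(x)$ and using Minkowski's inequality, we deduce that for every interval $J$,
\begin{equation}\label{mink}
\Big\|\int_{X_{u,z}(J)}|\phi_{u,z}(t)|dt\Big\|_{L^2(z)}\lesssim\int_J\|\phi\|_{\Gamma_x}dx.
\end{equation}

\begin{defi}
The coefficient of a dyadic interval $I$ and a slope $u\in U$ is
\[
A(I,u):=\frac1{|I|}\sup_{J\subset3I}\Big\|\int_{X_{u,z}(J)}f_{u,z}(t)dt\Big\|_{L^2(z)},
\]
where $J$ ranges over all subintervals of $3I$.
\end{defi}

{\bf Splitting the kernel:} let $\chi$ be even, smooth, equal to $1$ near $0$ and supported in $(-1/L,1/L)$. Put
\[
\kappa_j(r):=\frac{\chi(2^{-j}r)-\chi(2^{1-j}r)}{r},\qquad
H_u^jf(t,y):=\int_\R f(t-r,y-ur)\kappa_j(r)dr.
\]
Then $H_uf=\sum_{j\in\Z}H^j_uf$ pointwise, and $(H_u^jf)_{u,z}=\kappa_j*f_{u,z}$. The kernel $\kappa_j$ is supported in $|r|<2^j/L$, and
\begin{equation}\label{support}
|t-X_{u,z}(x)|<2^j/L\quad\Longrightarrow\quad t\in X_{u,z}(3I_j(x)).
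\end{equation}
Since $|\kappa_j'|\lesssim2^{-2j}$, Minkowski's inequality gives, for any measurable function $B_z(t)$ of $(z,t)$,
\begin{equation}\label{parts}
\|(\kappa_j'*B_z)(X_{u,z}(x))\|_{L^2(z)}\lesssim2^{-2j}\int_{3I_j(x)}\|B_z(X_{u,z}(x'))\|_{L^2(z)}dx'.
\end{equation}

\begin{lem}\label{single}
For all $x\in\R$, $j\in\Z$ and $u,u'\in U$,
\begin{align}
\|H_u^jf\|_{\Gamma_x}&\lesssim A(I_j(x),u)\lesssim MF(x),\label{s1}\\
\|H_u^jf-H_{u'}^jf\|_{\Gamma_x}&\lesssim2^j|u-u'|\,MF(x),\label{s2}\\
\|H_u^jf\|_{\Gamma_x}&\lesssim2^jMF(x).\label{s3}
\end{align}
\end{lem}

\noindent{\bf Proof of Lemma \ref{single}:} let $B_z$ be the primitive of $f_{u,z}$ that vanishes at $X_{u,z}(x)$. Then $\kappa_j*f_{u,z}=\kappa_j'*B_z$, so \eqref{lines} and \eqref{parts} give the first inequality in \eqref{s1}. The second follows from \eqref{mink}.

Along lines of slope $u$, the function $\partial_uH_u^jf$ is the convolution of $\partial_2f$ with $-r\kappa_j(r)$. Likewise, $H_u^jf$ is the convolution of $(\partial_1+u\partial_2)f$ with $\int_{-\infty}^r\kappa_j$. Both kernels are $O(1)$ and, $\kappa_j$ being odd, supported in $|r|<2^j/L$. By \eqref{lines}, \eqref{support} and \eqref{mink},
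\[
\|\partial_uH_u^jf\|_{\Gamma_x}+\|H_u^jf\|_{\Gamma_x}\lesssim\int_{3I_j(x)}F\lesssim2^jMF(x).
\]
This proves \eqref{s3}, and \eqref{s2} follows by integrating in $u$. $\Box$

\subsection{Exceptional sets and proof of Proposition \ref{annulus}}

The scales $j<0$ are summed by \eqref{s3}. Fix an integer $N\ge0$, and let $W:=[-2^N,2^N)$. By Fatou's lemma it suffices to prove, uniformly in $N$, that
\begin{equation}\label{finite}
\int_W(\cC_Nf)^2\lesssim\|F\|_2^2,\qquad\text{where}\quad
\cC_Nf(x):=\sup_{u\in U}\Big\|\sum_{j=0}^NH_u^jf\Big\|_{\Gamma_x}.
\end{equation}

Let $\cD$ be the finite set of dyadic intervals $I\subset W$ with $1\le|I|\le2^N$. For a finite family $\cS\subset\cD\times U$, define
\[
d_j^{\cS}(x,u):=\min\{|u-u'|:(I,u')\in\cS,\ |I|\ge2^j,\ x\in15I\},
\]
with $\min\emptyset=\infty$. This is the distance from $u$ to a set of slopes that shrinks as $j$ grows, so it is nondecreasing in $j$. The first lemma says that large coefficients occur only near a few selected slopes.

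\begin{lem}\label{select}
Let $\eps>0$ and let $K\ge1$ be an integer. There are a finite family $\cS\subset\cD\times U$ and a set $E\subset\R$ such that
\begin{equation}\label{packing}
|E|\lesssim\frac1K\sum_{(I,u)\in\cS}|I|\lesssim K^{-1/2}\eps^{-3/2}\int_{\{F>\eps/C\}}F^{3/2},
\end{equation}
and such that for all $x\in W\setminus E$, $0\le j\le N$ and $u\in U$,
\begin{equation}\label{far}
d_j^{\cS}(x,u)\ge K2^{-j}\quad\Longrightarrow\quad A(I_j(x),u)\le\eps.
\end{equation}
\end{lem}

The second lemma says that, for one fixed slope, a sum over scales with small coefficients is rarely large.

\begin{lem}\label{tree}
For $u\in U$, $\eps>0$ and an integer $m\ge0$, let
\[
T_{u,m,\eps}(x):=\max_{a,b}\Big\|\sum_{j=a}^bH_u^jf\Big\|_{\Gamma_x},
\]
where $0\le a\le b\le m$ and $A(I_j(x),u)\le\eps$ for all $a\le j\le m$. The maximum is $0$ if there are no such $a,b$. Then for every dyadic interval $Q$ of length $2^m$,
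\begin{equation}
\int_QT_{u,m,\eps}^{12}\lesssim\eps^{12}|Q|.
\end{equation}
\end{lem}

We now prove \eqref{finite} assuming these lemmas.

\medskip
{\bf The exceptional set:} fix $\lambda>0$. Let $E_0:=\{MF>\lambda/C\}$, with $C$ so large that, by \eqref{s1}, $A(I_j(x),u)\le\lambda$ for all $x\notin E_0$ and all $j,u$. For each $n\ge1$, apply Lemma \ref{select} with
\[
\eps_n:=2^{-n}\lambda,\qquad K_n:=2^{6n}
\]
to obtain $\cS_n$ and $E_n$. Put
\[
E_n':=\bigcup_{(I,u')\in\cS_n}\big\{x\in15I:T_{u',\,\log_2|I|,\,2\eps_n}(x)>2^{-n/2}\lambda\big\}.
\]
Each $15I$ consists of fifteen dyadic intervals of length $|I|$, so Lemma \ref{tree} and Chebyshev's inequality give $|E_n'|\lesssim K_n^{-1}\sum_{\cS_n}|I|$. By \eqref{packing},
\begin{equation}\label{exc}
|E_n\cup E_n'|\lesssim2^{-3n}\eps_n^{-3/2}\int_{\{F>\eps_n/C\}}F^{3/2}.
\end{equation}

{\bf The pointwise estimate:} let $x\in W$ lie outside $E_0$ and outside all the sets $E_n,E_n'$. We claim that $\cC_Nf(x)\lesssim\lambda$.

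Fix $u\in U$. For $0\le j\le N$, let $n(j)$ be the least $n\ge1$ such that
\[
2^jd_j^{\cS_n}(x,u)\le2K_n,
\]
and put $n(j)=\infty$ if there is none. In the latter case $A(I_j(x),u)=0$ by \eqref{far}, and the scale $j$ contributes nothing by \eqref{s1}. Since $2^jd_j^{\cS_n}(x,u)$ is nondecreasing in $j$, so is $n(j)$. The remaining scales therefore split into blocks $\{j:n(j)=n\}$ of consecutive integers.

Consider a nonempty block $\{a,\dots,b\}$, on which $n(j)=n$. Its lower end gives
\begin{equation}\label{small}
A(I_j(x),u')\le2\eps_n\qquad\text{whenever }a\le j\le N,\ u'\in U,\ |u'-u|\le2^{-a}.
\end{equation}
For $n=1$ this holds because $x\notin E_0$. For $n>1$ it follows from \eqref{far}, since the minimality of $n(a)$ implies
\[
d_j^{\cS_{n-1}}(x,u')\ge d_a^{\cS_{n-1}}(x,u)-2^{-a}\ge(2K_{n-1}-1)2^{-a}\ge K_{n-1}2^{-j}.
\]
The upper end of the block gives a pair $(I,u')\in\cS_n$ with
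\[
|I|\ge2^b,\qquad x\in15I,\qquad|u-u'|\le2^{6n+1-b}.
\]
Let $b':=b-7n-1$, so that $2^{b'}|u-u'|\le2^{-n}$.

At most $7n+1$ scales of the block exceed $b'$. Each contributes $O(\eps_n)$, by \eqref{s1} and by \eqref{small} applied to the slope $u$ itself. If any scales are left, then $a\le b'$ and hence $|u-u'|\le2^{-a}$. By \eqref{small}, the pair $a,b'$ is then allowed in the maximum defining $T_{u',\log_2|I|,2\eps_n}(x)$. Using \eqref{s2} and $x\notin E_0\cup E_n'$, we obtain
\[
\Big\|\sum_{j=a}^{b'}H_u^jf\Big\|_{\Gamma_x}
\le\Big\|\sum_{j=a}^{b'}H_{u'}^jf\Big\|_{\Gamma_x}+C2^{b'}|u-u'|\lambda
\lesssim2^{-n/2}\lambda.
\]
The whole block thus contributes $O((n2^{-n}+2^{-n/2})\lambda)$. Summing over $n$ proves the claim.

\medskip
{\bf Integration in $\lambda$:} the claim and \eqref{exc} give
\[
|\{x\in W:\cC_Nf(x)>C\lambda\}|\lesssim|\{MF>\lambda/C\}|+\sum_{n\ge1}2^{-3n}\eps_n^{-3/2}\int_{\{F>\eps_n/C\}}F^{3/2}.
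\]
Integrate against $\lambda\,d\lambda$, substituting $\lambda=2^n\eps$ in the $n$-th term. The result is
\[
\int_W(\cC_Nf)^2\lesssim\|MF\|_2^2+\sum_{n\ge1}2^{-n}\int_\R F(x)^{3/2}\int_0^{CF(x)}\eps^{-1/2}d\eps\,dx\lesssim\|F\|_2^2.
\]
This proves \eqref{finite}, and hence Proposition \ref{annulus}, modulo Lemmas \ref{select} and \ref{tree}. $\Box$

\subsection{Proof of Lemma \ref{select}}

We first detect each large coefficient by a test function.

\begin{lem}\label{test}
To each $(I,u)\in\cD\times U$ with $A(I,u)>\eps$ one can assign a function $\varphi_{I,u}\in C_c^\infty(\R^2)$ such that
\begin{equation}\label{t1}
\langle G,\varphi_{I,u}\rangle>\eps|I|,\qquad\|\varphi_{I,u}\|_{\Gamma_x}\lesssim\one_{5I}(x),
\end{equation}
and such that any two of these functions satisfy
\begin{equation}\label{t2}
|u-u'|\,|\langle\varphi_{I,u},\varphi_{I',u'}\rangle|\lesssim1.
\end{equation}
\end{lem}

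\noindent{\bf Proof of Lemma \ref{test}:} by duality there are an interval $J\subset3I$ and a function $h\in C_c(\R)$ with $\|h\|_2=1$ such that
\[
\int_\R\overline{h(z)}\int_{X_{u,z}(J)}f_{u,z}(t)\,dt\,dz>\eps|I|.
\]
The left hand side is $\langle f,p\rangle$, where $p(t,y)$ equals $h(y-ut)$ on the strip $\bigcup_{x\in J}\Gamma_x$ and vanishes elsewhere. Put
\[
\sigma:=\rho*p,\qquad\varphi_{I,u}:=\partial_2\sigma.
\]
By \eqref{defG}, $\langle G,\varphi_{I,u}\rangle=\langle f,p\rangle>\eps|I|$.

Every translate of $p$ is dominated by a function $|h(y-ut-z_0)|$, whose norm on any $\Gamma_x$ is $O(1)$ by \eqref{lines}. Hence $\|\nabla\sigma\|_{\Gamma_x}\lesssim1$ for all $x$.

Next, \eqref{hor} and \eqref{ver} give $\dist(\Gamma_x,\Gamma_{x'})\ge|x-x'|/(2a_0)$. Suppose that $x$ has distance at least $1$ from both endpoints of $J$. By the support condition on $\rho$, in a neighbourhood of $\Gamma_x$ the function $\sigma$ vanishes if $x\notin J$, and depends only on $y-ut$ if $x\in J$. Since $|I|\ge1$, this completes the proof of \eqref{t1}. It also shows that the derivative $V_u:=\partial_1+u\partial_2$ annihilates $\sigma$ on all such curves, so that
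\begin{equation}\label{ends}
\int_\R\|V_u\sigma\|_{\Gamma_x}dx\lesssim1.
\end{equation}

Let $\sigma'$ belong to a second pair $(I',u')$. Integration by parts gives $\langle\partial_1\sigma,\partial_2\sigma'\rangle=\langle\partial_2\sigma,\partial_1\sigma'\rangle$, and therefore
\[
(u-u')\langle\partial_2\sigma,\partial_2\sigma'\rangle=\langle V_u\sigma,\partial_2\sigma'\rangle-\langle\partial_2\sigma,V_{u'}\sigma'\rangle.
\]
Both terms on the right are $O(1)$, by \eqref{coarea}, \eqref{t1} and \eqref{ends}. $\Box$

\medskip
{\bf Selecting the pairs:} go through the intervals of $\cD$ in order of nonincreasing length. While $I$ is being treated, call an already selected pair $(I',u')$ a \emph{neighbour} of $I$ if $5I'\cap5I\ne\emptyset$. As long as $I$ has fewer than $K$ neighbours and there is a slope $u\in U$ with
\begin{equation}\label{rule}
A(I,u)>\eps,\qquad|u-u'|\ge K/|I|\ \text{ for all neighbours }(I',u'),
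\end{equation}
select one such pair $(I,u)$. It becomes a neighbour of $I$ itself, so the process terminates. Let $\cS$ be the family of all selected pairs, and put
\[
\ell:=\sum_{(I,u)\in\cS}|I|,\qquad E:=\Big\{\sum_{(I,u)\in\cS}\one_{15I}\ge K\Big\}.
\]
Then $|E|\le15\ell/K$.

Let $x\in W\setminus E$ and $0\le j\le N$. Every neighbour $(I',u')$ of $I_j(x)$ has $|I'|\ge2^j$ and $x\in15I'$. So $I_j(x)$ never had $K$ neighbours, and its treatment ended because no slope satisfied \eqref{rule}. This proves \eqref{far}.

\medskip
{\bf Counting the pairs:} let $\Phi:=\sum_{\cS}\varphi_{I,u}$ and $\Psi(x):=\|\Phi\|_{\Gamma_x}$. We claim that
\begin{equation}
\|\Psi\|_1\lesssim\ell,\qquad\|\Psi\|_\infty\lesssim K,\qquad\|\Psi\|_2^2\lesssim\ell.
\end{equation}
The first bound follows from \eqref{t1}. So does the second, because at most $K$ selected pairs have $x\in5I$: when the last of them was selected, all the others were neighbours. For the third, expand $\|\Phi\|_2^2$. Each $\varphi_{I,u}$ is orthogonal to all earlier functions except those of its fewer than $K$ neighbours. By \eqref{t2} and \eqref{rule}, each of the remaining inner products is $O(|I|/K)$. Hence
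\[
\|\Psi\|_2^2\sim\|\Phi\|_2^2\lesssim\sum_{(I,u)\in\cS}\Big(|I|+K\cdot\frac{|I|}K\Big)=2\ell.
\]

In particular $\|\Psi\|_3^3\lesssim K\ell$. For any $\delta>0$, \eqref{t1}, \eqref{coarea} and H\"older's inequality now give
\[
\eps\ell\le\langle G,\Phi\rangle\lesssim\int_\R F\Psi\lesssim\delta\eps\ell+(K\ell)^{1/3}\Big(\int_{\{F>\delta\eps\}}F^{3/2}\Big)^{2/3}.
\]
For a small $\delta=\delta(a_0,c_0)$ the first term on the right can be absorbed into the left hand side. Solving for $\ell$ gives \eqref{packing}. $\Box$

\subsection{Proof of Lemma \ref{tree}}

We make a Calder\'on--Zygmund decomposition on all lines of slope $u$ at once. The bounded part is handled by the following classical inequality, in which
\[
H^*\phi(t):=\sup_{\delta>0}\Big|\int_{|r|>\delta}\phi(t-r)\frac{dr}r\Big|,\qquad M_qw:=(M(w^q))^{1/q}.
\]

\begin{thm}[\cite{HMW,CR}]\label{weighted}
Let $q>1$, and let $w\ge0$ be a function on $\R$ with $M_qw<\infty$ almost everywhere. Then for all $\phi\in L^2(\R)$,
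\[
\int_\R(H^*\phi)^2\,w\le C_q\int_\R|\phi|^2\,M_qw.
\]
\end{thm}

Indeed, $M_qw\ge w$ is an $A_1$ weight with a constant depending only on $q$ by \cite{CR}, and $H^*$ is bounded on $L^2$ of such a weight by \cite{HMW}.

\medskip
{\bf The partition:} as $u$ is fixed, we write $X_z$ and $f_z$ for $X_{u,z}$ and $f_{u,z}$. Let $\cT$ be the set of dyadic intervals $I\subset Q$ with $|I|\ge1$ such that $A(I',u)\le\eps$ for all dyadic $I'$ with $I\subset I'\subset Q$. We may assume that $Q\in\cT$, since otherwise $T_{u,m,\eps}$ vanishes on $Q$.

Start from the three dyadic intervals of length $|Q|$ that make up $3Q$. Bisect an interval $J$ whenever it meets $3I$ for some $I\in\cT$ with $|I|<|J|$, and repeat. Unit intervals are never bisected, so we end with a finite partition $\cJ$ of $3Q$. It has two properties.
\begin{itemize}
\item[(i)] If $J\in\cJ$ meets $3I$ for some $I\in\cT$, then $J\subset3I$.
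\item[(ii)] Every $J\in\cJ$ lies in $3I$ for some $I\in\cT$ with $|I|\le2|J|$.
\end{itemize}
Property (i) holds because $J$ was not bisected, so that $|J|\le|I|$. In (ii), take $I=Q$ if $|J|=|Q|$. Otherwise the parent of $J$ meets $3I'$ for some $I'\in\cT$ with $|I'|\le|J|$, and we take for $I$ the ancestor of $I'$ of length $2|J|$.

By (ii), $\|\int_{X_z(J')}f_z\|_{L^2(z)}\le2\eps|J|$ for every subinterval $J'$ of every $J\in\cJ$. Let $\alpha_z$ be the function that equals the mean of $f_z$ on each $X_z(J)$, $J\in\cJ$, and vanishes outside $X_z(3Q)$. Let $B_z$ be the compactly supported primitive of $f_z\one_{X_z(3Q)}-\alpha_z$. It vanishes at the endpoints of all the intervals $X_z(J)$. Since $|X_z(J)|\sim|J|$, it follows that
\begin{equation}\label{cz}
\|\alpha_z(X_z(x))\|_{L^2(z)}\lesssim\eps,\qquad\|B_z(X_z(x))\|_{L^2(z)}\lesssim\eps|J|\qquad\text{for }x\in J\in\cJ.
\end{equation}

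{\bf The two parts:} let $x\in Q$, and let $a,b$ be as in the definition of $T_{u,m,\eps}(x)$. For $a\le j\le b$ we have $I_j(x)\in\cT$, and by \eqref{support}
\[
\kappa_j*f_z=\kappa_j*\alpha_z+\kappa_j'*B_z\qquad\text{at the point }X_z(x).
\]
The kernel $\sum_{j=a}^b\kappa_j(r)=(\chi(2^{-b}r)-\chi(2^{1-a}r))/r$ is a superposition, with bounded total mass, of the kernels $\one_{|r|>\delta}/r$. Thus $|\sum_{j=a}^b\kappa_j*\alpha_z|\lesssim H^*\alpha_z$. By \eqref{parts}, \eqref{cz} and (i),
\[
\|(\kappa_j'*B_z)(X_z(x))\|_{L^2(z)}\lesssim\eps2^{-2j}\sum_{J\in\cJ,\ J\subset3I_j(x)}|J|^2,
\]
and every $J$ in this sum has $|J|+\dist(x,J)\le3\cdot2^j$. Summing over $j$ and using \eqref{lines}, we find that $T_{u,m,\eps}\lesssim S_1+S_2$ on $Q$, where
\[
S_1(x):=\|(H^*\alpha_z)(X_z(x))\|_{L^2(z)},\qquad
S_2(x):=\eps\sum_{J\in\cJ}\frac{|J|^2}{(|J|+\dist(x,J))^2}.
\]

We estimate both by duality. Let $0\le w\in L^{6/5}$ and $q=11/10$. Since $X_z$ is bi-Lipschitz, $M_q(w\circ X_z^{-1})\circ X_z\lesssim M_qw$. Apply Theorem \ref{weighted} to $\alpha_z$ with the weight $w\circ X_z^{-1}$, substitute $t=X_z(x)$, and integrate in $z$. By \eqref{cz},
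\[
\int_\R S_1^2w\lesssim\int_{3Q}\|\alpha_z(X_z(x))\|_{L^2(z)}^2M_qw(x)\,dx\lesssim\eps^2\int_{3Q}M_qw\lesssim\eps^2|Q|^{1/6}\|w\|_{6/5}.
\]
For $0\le w\in L^{12/11}$ we have
\[
\int_\R S_2w\lesssim\eps\sum_{J\in\cJ}|J|\inf_JMw\le\eps\int_{3Q}Mw\lesssim\eps|Q|^{1/12}\|w\|_{12/11}.
\]
Hence $\|S_1\|_{12}+\|S_2\|_{12}\lesssim\eps|Q|^{1/12}$, which proves the lemma. $\Box$

\section{Almost orthogonality on a curve: proof of Proposition \ref{glue}}\label{secglue}

We use the $T(1)$ theorem for square functions, in its form with dyadic scales.

\begin{thm}[Christ and Journ\'e \cite{CJ}]\label{T1}
For $k\in\Z$, let $\Theta_kh(y)=\int_\R\theta_k(y,y')h(y')dy'$, where $\theta_k$ is Lipschitz in $y'$. Suppose that
\[
|\theta_k(y,y')|+2^{-k}|\partial_{y'}\theta_k(y,y')|\le\frac{B\,2^k}{(1+2^k|y-y'|)^2}
\]
almost everywhere, and that for every interval $J$,
\[
\sum_{2^{-k}\le|J|}\int_J|\Theta_k1|^2\le B^2|J|.
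\]
Then $\sum_k\|\Theta_kh\|_2^2\le CB^2\|h\|_2^2$ for all $h\in L^2(\R)$, with an absolute constant $C$.
\end{thm}

Fix $x$ and write $\gamma(y):=g(x,y)$, so that $|\gamma'|\le1$. Since $c_0<1$, there is a Schwartz function $\psi$ such that $\hat\psi=1$ on $\Omega_0$ and $\hat\psi$ is supported in $\{|\xi|<|\eta|\}$. It has integral zero on all steep lines:
\begin{equation}\label{cancel}
\int_\R\psi(mr-s,r)dr=\frac1{2\pi}\int_\R\hat\psi(\xi,-m\xi)e^{-is\xi}d\xi=0\qquad\text{for }|m|\le1,\ s\in\R.
\end{equation}
Moreover, if $|t|\le|r|$, then $|s|\le|t-s|+|r|$, and therefore
\begin{equation}\label{decay}
|\psi(t-s,r)|+|\nabla\psi(t-s,r)|\lesssim(1+s^2)^{-1}(1+|r|)^{-4}.
\end{equation}

{\bf Reduction to a square function:} the function $f_k$ is bounded and equals its convolution with $2^{2k}\psi(2^k\cdot)$. Writing the variable of integration as $(\gamma(y)+2^{-k}s,y)$, we obtain
\[
f_k(\gamma(y'),y')=\int_\R\int_\R(\tau_{2^{-k}s}f_k)(\gamma(y),y)\,\theta_{k,s}(y,y')\,dy\,ds,
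\]
where
\[
\theta_{k,s}(y,y'):=2^k\psi\big(2^k(\gamma(y')-\gamma(y))-s,\ 2^k(y'-y)\big).
\]
Let $\Theta_{k,s}$ be the operator with this kernel. For $h\in C_c(\R)$, Fubini's theorem gives
\[
\Big|\int_\R\sum_kf_k(\gamma(y'),y')h(y')dy'\Big|\le\sum_k\int_\R\|\tau_{2^{-k}s}f_k\|_{\Gamma_x}\|\Theta_{k,s}h\|_2\,ds.
\]
By duality and the Cauchy--Schwarz inequality in $(k,s)$, the proposition follows from
\begin{equation}\label{square}
\sum_k\|\Theta_{k,s}h\|_2^2\lesssim(1+s^2)^{-2}\|h\|_2^2.
\end{equation}
We apply Theorem \ref{T1} with $B=C(1+s^2)^{-1}$. The kernel bounds follow from \eqref{decay}, so only the condition on $\Theta_{k,s}1$ remains.

\medskip
{\bf The Carleson condition:} put
\[
D_{k,r}(y):=2^k\big(\gamma(y+2^{-k}r)-\gamma(y)\big)=\int_0^r\gamma'(y+2^{-k}t)dt.
\]
Then $\Theta_{k,s}1(y)=\int\psi(D_{k,r}(y)-s,r)dr$. Subtract \eqref{cancel} with $m=D_{k,1}(y)$. Both $D_{k,r}(y)$ and $rD_{k,1}(y)$ lie in $[-|r|,|r|]$, so the mean value theorem and \eqref{decay} give
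\begin{equation}\label{theta1}
|\Theta_{k,s}1(y)|\lesssim\frac1{1+s^2}\int_\R\frac{|D_{k,r}(y)-rD_{k,1}(y)|}{(1+|r|)^4}dr.
\end{equation}
The function $D_{k,r}-rD_{k,1}$ is obtained from $\gamma'$ by the Fourier multiplier $\mu_r(2^{-k}\eta)$, where
\[
\mu_r(\eta):=\int_0^re^{it\eta}dt-r\int_0^1e^{it\eta}dt,\qquad|\mu_r(\eta)|\lesssim(1+|r|)^2\min(|\eta|,|\eta|^{-1}).
\]
In particular $\sum_k|\mu_r(2^{-k}\eta)|^2\lesssim(1+|r|)^4$. If $2^{-k}\le|J|$, the values of $D_{k,r}-rD_{k,1}$ on $J$ depend only on the restriction of $\gamma'$ to $(3+2|r|)J$. Plancherel's theorem, applied to this restriction, yields
\[
\sum_{2^{-k}\le|J|}\int_J|D_{k,r}-rD_{k,1}|^2\lesssim(1+|r|)^5|J|.
\]
By \eqref{theta1} and Minkowski's inequality,
\[
\Big(\sum_{2^{-k}\le|J|}\int_J|\Theta_{k,s}1|^2\Big)^{1/2}\lesssim\frac{|J|^{1/2}}{1+s^2}\int_\R(1+|r|)^{-3/2}dr\lesssim\frac{|J|^{1/2}}{1+s^2}.
\]
This proves \eqref{square} and Proposition \ref{glue}, and completes the proof of the Main Theorem. $\Box$

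\end{document}
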